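# A short proof of Schröer's contraction criterion, and a correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröer characterized the negative definite curves on a proper normal surface that can be contracted in the category of schemes. We give a short proof over an arbitrary field, in which the contraction is written down as in Castelnuovo's theorem. The proof uses neither Fujita vanishing, nor the Zariski–Fujita theorem, nor the cone of curves. The original proof treats an inequality $A^2>0$ as obvious. We show that it has to be a hypothesis: without it the criterion fails on a smooth complex rational surface.

## 1. Introduction

Let $K$ be any field. A *surface* is an integral separated two-dimensional $K$-scheme of finite type. A *curve* on a normal surface $X$ is a nonzero effective Weil divisor $R$, and $mR$ also denotes the subscheme with ideal $\mathcal O_X(-mR)$. Intersection numbers are Mumford's.

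A connected curve $R$ on a proper normal surface $X$ is *contractible* if there is a morphism $f\colon X\to Y$ to a proper normal surface that maps $R$ to a point $y$ and induces an isomorphism $X\setminus R\cong Y\setminus\{y\}$. Neither $X$ nor $Y$ need be projective.

**Theorem 1** (Schröer [S, Theorem 3.4], with (iv) made explicit). *A connected negative definite curve $R$ on a proper normal surface $X$ is contractible if and only if there is a Weil divisor $A$ with the following properties.*

*(i) $A$ is Cartier near $R$.*

*(ii) $A\cdot C\ge 0$ for every curve $C$, with equality if and only if $C$ is supported on $R$.*

*(iii) For every $m>0$ there are $n>0$ and a numerically trivial Weil divisor $N$, Cartier near $R$, such that $nA+N$ is trivial on $mR$.*

*(iv) $A^2>0$.*

### The statement

Only (i)–(iii) are listed in [S]. The proof there says "Obviously $A^2>0$ holds" and relies on this inequality. It does not follow from (i)–(iii), and no proof can do without it.

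**Theorem 2.** *There are a smooth projective complex rational surface $X$, a smooth connected curve $R\subset X$ with $R^2=-16$, and a divisor $A$ satisfying (i)–(iii), such that $R$ is not contractible.*

Theorem 1 is therefore the criterion at its full correct strength. Indeed, (ii) and (iv) together say exactly that $A$ is a support function of the closed cone of curves for the face spanned by the components of $R$. This is the form in which the criterion is applied in [S, Theorem 5.1], so that theorem is unaffected. We also determine what happens without (iv): under (i)–(iii) alone, $R$ is contractible if and only if some curve is disjoint from it. Both assertions are proved in §4.

### Previous work

Negative definite curves can always be contracted in complex spaces (Grauert [G]) and in algebraic spaces (Artin [A2]). Criteria for obtaining a scheme go back to Castelnuovo and Artin [A1].

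The only proof of Schröer's criterion known to me is the original one. Its sufficiency part uses:

- a description of the extremal subcones of the cone of curves [S, 2.5], with a compactness argument;
- Fujita's vanishing theorem [F, 5.1], to obtain vanishing uniformly in $n$ and $N$;
- the Zariski–Fujita semiampleness theorem [F, 1.10].

Its necessity part goes through a characterization of almost affine open sets [S, 3.2, 3.3].

The closest related results detect semiampleness of a nef line bundle on its null locus. Keel's theorem [Ke], and its simpler proof by Cascini, McKernan and Mustață [CMM], need positive characteristic. Birkar's version [B, Theorem 1.4] holds over any field, but its proof again uses Fujita vanishing. It also chooses the thickening after the line bundle, whereas (iii) chooses the line bundle after the thickening.

### What is new

The proof in §3 removes all the ingredients of [S] just listed. Beyond the foundations needed to state the theorem, it uses Riemann–Roch, the fact that ample plus nef is ample, and Serre's theorems on ample sheaves.

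The point is to remove the need for uniform vanishing. Serre vanishing *on a curve* gives one thickening such that any line bundle trivial on it is trivial on all thickenings. So (iii) is invoked once, and we then work with one fixed line bundle. Serre vanishing on the surface gives one section, and that section gives the contraction.

The individual devices are classical. Comparing line bundles on successive thickenings, and the linear system in Step 3, come from Castelnuovo's argument as developed by Artin; see [A1] and [H, V.5.7]. Lifting sections from a thickening that grows with the multiple of the line bundle is also the mechanism of [CMM, Lemma 3.3], where Frobenius supplies the section.

Theorem 2 appears to be new. It is proved in §5. Neither §4 nor §5 is used in the proof of Theorem 1.

## 2. Standard facts

**Resolution and intersection numbers** ([L]; [M, §II(b)]). A proper surface $X$ admits a birational morphism $\pi\colon S\to X$ from a regular projective surface. Let $X$ be normal. Then $\pi_*\mathcal O_S=\mathcal O_X$, the exceptional curves have negative definite intersection matrix, and $\pi$ is an isomorphism away from them.

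For a Weil divisor $D$, the pullback $\pi^*D$ is the $\mathbb Q$-divisor with pushforward $D$ that is orthogonal to all exceptional curves. By definition $D\cdot D'=\pi^*D\cdot\pi^*D'$, so $\pi^*D\cdot C=D\cdot\pi_*C$. Over an open set where $D$ is Cartier, $\pi^*D$ is the usual pullback. Over an open set where $D$ is effective, $\pi^*D$ is effective with support $\pi^{-1}(\operatorname{Supp}D)$.

**Positivity** ([Ko, VI.2]). On a regular projective surface:

- The sum of an ample divisor and a nef divisor is ample. This follows from the Nakai–Moishezon criterion.
- If $P$ is nef and $P^2>0$, then a positive multiple of $P$ is the sum of an ample divisor and an effective divisor. This is Kodaira's lemma. By Riemann–Roch, $aP-H_0$ has sections for fixed ample $H_0$ and large $a$.

**Serre's theorems** ([H, II.7.6, III.5.3]). Let $\mathcal L$ be ample on a projective scheme and let $\mathcal F$ be coherent. Then some power of $\mathcal L$ is very ample, and $H^1(\mathcal F\otimes\mathcal L^{j})=0$ for all large $j$.

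## 3. Proof of Theorem 1

One lemma serves for both directions.

**Lemma 3.** *Let $P$ be a nef $\mathbb Q$-divisor with $P^2>0$ on a regular projective surface. Let $E$ be a reduced curve such that an integral curve $C$ meeting $E$ has $P\cdot C=0$ if and only if $C\subset E$. Then for some integer $k>0$,*
$$kP=H+Z+Z',$$
*where $H$ is ample, $Z$ and $Z'$ are effective, $\operatorname{Supp}Z=E$, and $Z'$ is a sum of curves of $P$-degree zero disjoint from $E$. Moreover, $\mathcal O_Z(-Z)$ is ample.*

*Proof.* By Kodaira's lemma, write $aP=H_0+D_++D_0$ with $H_0$ ample and $D_+,D_0$ effective. Here we group the components so that $P$ is positive on those of $D_+$ and zero on those of $D_0$.

For a large multiple $b$ of $a$, the divisor $D_++bP$ is nonnegative on the components of $D_+$, hence nef. So $H=H_0+D_++bP$ is ample, and $(a+b)P=H+D_0$.

Each component of $D_0$ either lies in $E$ or misses $E$. Split $D_0=Z+Z'$ accordingly. Every component $C$ of $E$ satisfies $Z\cdot C=-H\cdot C<0$. Hence $C$ occurs in $Z$, and $\mathcal O_Z(-Z)$ is ample. ∎

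### Sufficiency

Let $A$ satisfy (i)–(iv). Choose a resolution $\pi\colon S\to X$ and put $E=\pi^{-1}(R)_{\rm red}$.

**Step 1. Decompose $A$.** The divisor $\pi^*A$ is nef, has positive square, and is zero on the components of $E$. Any other integral curve meeting $E$ maps onto a curve not contained in $R$, so it has positive degree. Thus Lemma 3 applies. Replacing $A$ by a multiple, which preserves (i)–(iv), we get
$$\pi^*A=H+Z+Z'.$$

**Step 2. One thickening suffices.** By Serre vanishing on $Z$, there is $m\ge1$ with
$$H^1(Z,\mathcal O_Z(-jZ))=0\qquad\text{for all }j\ge m.\tag{1}$$
Choose $m'$ with $m'\pi^*R\ge mZ$. Local sections of $\mathcal O_X(-m'R)$ then pull back into $\mathcal O_S(-mZ)$, so $\pi$ maps the scheme $mZ$ into $m'R$.

Take $n$ and $N$ from (iii) for $m'R$. Multiplying both by a positive integer, we may assume that $\pi^*N$ has integer coefficients. Put
$$L=\pi^*(nA+N)-nZ'=H_1+nZ,\qquad\text{where } H_1=nH+\pi^*N.$$
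Then $H_1$ is ample. Also $L$ is trivial on $mZ$, because $Z'$ misses $Z$.

In particular $L$ is trivial on $Z$, so there are exact sequences
$$0\to\mathcal O_Z(-jZ)\to\mathcal O_{(j+1)Z}(L)\to\mathcal O_{jZ}(L)\to0.$$
By (1), a nowhere vanishing section on $mZ$ lifts successively to each $jZ$ with $j\ge m$. The lifts also vanish nowhere. Hence $L$ is trivial on every multiple of $Z$.

**Step 3. Write down the contraction.** Choose $r>0$ such that $rH_1$ is very ample and $H^1(S,\mathcal O_S(rH_1))=0$. Put $W=rnZ$, and let $w$ be the section of $\mathcal O_S(W)$ defining $W$. By Step 2 there is an exact sequence
$$0\to\mathcal O_S(rH_1)\xrightarrow{\ w\ }\mathcal O_S(rL)\to\mathcal O_W\to0.$$
Lift $1\in H^0(\mathcal O_W)$ to a section $s$ of $\mathcal O_S(rL)$. Let $t_1,\dots,t_l$ be a basis of $H^0(S,\mathcal O_S(rH_1))$. The common zero set of the $wt_i$ is $E$, and $s$ has no zero on $E$. So
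$$\varphi=(s:wt_1:\dots:wt_l)\colon S\to\mathbb P^l$$
is a morphism, and $E$ is the preimage of $y=(1:0:\dots:0)$.

On $S\setminus E$, the composite of $\varphi$ with projection from $y$ is the embedding $(t_1:\dots:t_l)$. Hence $\varphi$ maps $S\setminus E$ isomorphically onto $\varphi(S)\setminus\{y\}$.

**Step 4. Return to $X$.** This is the usual patching; compare [S, 3.1] and [BPW, Lemma 2.6]. Choose an affine neighbourhood $V$ of $y$ in $\varphi(S)$ that misses the images of the $\pi$-exceptional curves outside $E$. Then $\varphi^{-1}(V)$ is a union of fibres of $\pi$, so it equals $\pi^{-1}(U)$ for an open set $U\supset R$.

Since $V$ is affine and $\pi_*\mathcal O_S=\mathcal O_X$, the map $\varphi$ descends to a morphism $U\to V$. This morphism is proper, maps $R$ to $y$, and induces $U\setminus R\cong V\setminus\{y\}$.

Glue $V$ to $X\setminus R$ along this isomorphism. We obtain a proper surjection $f\colon X\to Y$ onto an integral scheme of finite type. The diagonal of $Y$ is the image of that of $X$ under the closed map $f\times f$. So $Y$ is separated, and hence proper. Finally, replace $Y$ by its normalization. The connected curve $R$ still maps to a single point, so $R$ is contractible. ∎

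### Necessity

Let $f\colon X\to Y$ contract $R$ to $y$. Choose an affine neighbourhood $V$ of $y$, with projective closure $\overline V$, and put $U=f^{-1}(V)$.

Let $S$ be a resolution of the closure of the graph of $f|_U$ in $X\times\overline V$, with projections $\pi\colon S\to X$ and $\psi\colon S\to\overline V$. The graph is already closed in $U\times\overline V$ and in $X\times V$. Hence $\psi^{-1}(y)=\pi^{-1}(R)$ as sets. Call this reduced curve $E$.

Let $P$ be the pullback under $\psi$ of the hyperplane at infinity. It is nef, has $P^2>0$, and misses $E$. Its degree is zero exactly on the curves contracted by $\psi$. So Lemma 3 gives a divisor
$$B=kP-Z'=H+Z.$$
The first expression shows that the support of $B$ misses $E$. The second shows that $B\cdot C>0$ for every integral curve $C\not\subset E$, and that $B^2=B\cdot H>0$.

Put $A=\pi_*B$. Its support misses $R$, so (i) and (iii) hold, with $n=1$ and $N=0$. The formula $A\cdot C=B\cdot\pi^*C$ gives (ii). Finally, $B-\pi^*A$ is exceptional, so $A^2\ge B^2>0$. This completes the proof of Theorem 1. ∎

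## 4. The role of condition (iv)

Let $X$ and $R$ be as in Theorem 1.

**Corollary 4.** *Suppose that some $A$ satisfies (i)–(iii). Then $R$ is contractible if and only if some curve on $X$ is disjoint from $R$.*

*Proof.* If $R$ is contractible, the proof of necessity gives a nonzero divisor whose support misses $R$.

Conversely, let $D$ be a curve disjoint from $R$. For large $b$, the divisor $bA+D$ is positive on the components of $D$, so it satisfies (ii). It equals $bA$ near $R$, so it satisfies (i) and (iii). Since $A$ is nef, $A^2\ge0$. Therefore $(bA+D)^2\ge 2b\,A\cdot D+D^2>0$ for large $b$, and Theorem 1 applies. ∎

**Proposition 5.** *Let $\Sigma\subset\overline{\rm NE}(X)$ be the cone spanned by the components of $R$. A Weil divisor $A$ satisfies (ii) and (iv) if and only if $A$ is nef and $A^\perp\cap\overline{\rm NE}(X)=\Sigma$.*

*Proof.* Assume the cone condition. If an integral curve $C\not\subset R$ had class $\sigma\in\Sigma$, then $\sigma^2=C\cdot\sigma\ge0$. Negative definiteness would give $C\equiv0$, which is impossible. This proves (ii).

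The nef class $A$ is nonzero and lies in $\overline{\rm NE}(X)$. If $A^2=0$, it lies in $\Sigma$, again contradicting negative definiteness. This proves (iv).

Conversely, assume (ii) and (iv). Apply Lemma 3 to $\pi^*A$ as in Step 1. By (ii), $Z'$ is exceptional, so $kA=\pi_*H+\pi_*Z$.

Write a class in $A^\perp\cap\overline{\rm NE}(X)$ as $\lim(\sigma_i+\beta_i)$, where $\sigma_i\in\Sigma$ and $\beta_i$ is an effective real divisor with no component in $R$. Then
$$0\le H\cdot\pi^*\beta_i\le kA\cdot\beta_i\to0.$$
Kleiman's criterion on $S$ gives $\beta_i\to0$ numerically. So the class lies in $\Sigma$. ∎

## 5. Proof of Theorem 2

We blow up 36 points on a curve in $Q=\mathbb P^1_{\mathbb C}\times\mathbb P^1_{\mathbb C}$. Following an idea of Nagata [N], we control the effective divisors by specializing the points onto a second curve, whose strict transform has a normal bundle of infinite order. We then use a first-order obstruction. For such obstructions for multiples of a divisor, compare [BD, §3].

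We need the following standard fact.

**Lemma 6.** *If $a,b\ge2$ and $C\subset Q$ is a very general curve of bidegree $(a,b)$, then $\operatorname{Pic}Q\to\operatorname{Pic}C$ is injective.*

*Proof.* Let $\Lambda=|\mathcal O(a,b)|$. The universal curve $\mathcal C\subset Q\times\Lambda$ is a projective bundle over $Q$, and $\operatorname{Pic}\mathcal C=\operatorname{Pic}Q\oplus\operatorname{Pic}\Lambda$.

The members of $\Lambda$ that split into curves of bidegrees $(a_1,b_1)$ and $(a_2,b_2)$ form a set of codimension $a_1b_2+a_2b_1\ge2$. So every prime divisor of $\mathcal C$ that does not dominate $\Lambda$ is a pullback from $\Lambda$. Hence $\operatorname{Pic}Q$ injects into the Picard group of the generic fibre.

Thus a nontrivial class of degree zero on the fibres has no section on the generic fibre. By semicontinuity it has none on a general fibre. There are only countably many classes, and the lemma follows. ∎

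### Construction

Choose smooth curves $R_0$ and $G$ of bidegrees $(2,5)$ and $(6,3)$ that meet transversally and both satisfy the conclusion of Lemma 6. Put $B=\mathcal O(6,3)$, and let $g\in H^0(Q,B)$ define $G$. The curve $R_0$ has genus $4$, and
$$R_0^2=20,\qquad G^2=G\cdot R_0=36.$$
We have $h^0(R_0,B)=33>28=h^0(Q,B)$. So we can choose $h\in H^0(R_0,B)$ that **does not extend to $Q$** and has no zero on $G\cap R_0$.

Let $T=\operatorname{Spec}\mathbb C[t]_{(t)}$ and
$$\Gamma=\{g+th=0\}\subset R_0\times T.$$
This is the base change to $T$ of the morphism $-g/h\colon R_0\to\mathbb P^1$, which is unramified over $0$. So $\Gamma$ is integral, and it is finite étale of degree $36$ over $T$.

Let $\mathcal X$ be the blow-up of $Q\times T$ along $\Gamma$, with exceptional divisor $F$. Both $\mathcal X$ and $F$ are smooth and projective over $T$. Suppressing pullbacks, put
$$A=B-F.$$

The special fibre $X_0$ is the blow-up of $Q$ at the $36$ points of $G\cap R_0$. The generic fibre $X$, over $K=\mathbb C(t)$, is the blow-up of $Q_K$ at one closed point of degree $36$. Let $R\subset X$ be the strict transform of $(R_0)_K$. Then
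$$\operatorname{Pic}X=\operatorname{Pic}Q\oplus\mathbb ZA,\qquad A^2=A\cdot R=0,\qquad R^2=-16.$$

On $X_0$, the section $g$ gives a section $\gamma$ of $A$ whose divisor is the strict transform $\widetilde G$ of $G$. This is an integral curve of square zero, so $A$ is nef on $X_0$. Specializing curves shows that $A$ is nef on $X$.

**Claim.** *No curve on $X$ is linearly equivalent to a multiple $kA$.*

*Proof.* Since $A$ is nef, intersecting with an ample divisor excludes $k\le0$. Let $k\ge1$.

The bundle $A|_{\widetilde G}\cong\mathcal O_G(G-R_0)$ has degree zero, and it has infinite order by the choice of $G$. So $H^0(\widetilde G,jA)=0$ for all $j\ge1$. It follows that multiplication by $\gamma$,
$$H^i(X_0,(j-1)A)\to H^i(X_0,jA)\qquad(j\ge1),\tag{2}$$
is bijective for $i=0$ and injective for $i=1$. In particular $H^0(X_0,kA)=\mathbb C\gamma^k$.

Let $X_1\subset\mathcal X$ be defined by $t^2=0$. Let
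$$\delta\colon H^0(X_0,jA)\to H^1(X_0,jA)$$
be the obstruction to lifting a section to $X_1$. If local lifts of $\gamma$ satisfy $\gamma_\mu-\gamma_\nu=tc_{\mu\nu}$, then $\gamma_\mu^k-\gamma_\nu^k=tk\gamma^{k-1}c_{\mu\nu}$. Thus
$$\delta(\gamma^k)=k\gamma^{k-1}\delta(\gamma).\tag{3}$$

Suppose that $kA$ has a nonzero section on $X$. After multiplication by a suitable power of $t$, it extends to $\mathcal X$ and is nonzero on $X_0$. Hence $\delta(\gamma^k)=0$. By (2) and (3) we get $\delta(\gamma)=0$, so $\gamma$ lifts to $X_1$.

This lift is a section of $B$ on $X_1$ that lifts $g$ and vanishes on $F\cap X_1$. It has the form $g+tg'$ with $g'\in H^0(X_0,B)=H^0(Q,B)$. On $F$ we have $g=-th$, so $t(g'-h)=0$ on $F\cap X_1$. Since $F$ is flat over $T$, the section $g'|_{R_0}-h$ vanishes at the $36$ points of $G\cap R_0$.

These points form the zero divisor of $g|_{R_0}$. Hence $h=(g'+cg)|_{R_0}$ for some $c\in\mathbb C$. This contradicts the choice of $h$. ∎

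### Verification

*Condition (i)* holds because $X$ is smooth.

*Condition (ii).* We know that $A$ is nef and $A\cdot R=0$. Suppose that $C\ne R$ is an integral curve with $A\cdot C=0$. The space $\operatorname{Pic}(X)_{\mathbb Q}$ has dimension three, so $A^\perp$ is spanned by $A$ and $R$. Write $C\sim_{\mathbb Q}xA-yR$. Then $16y=C\cdot R\ge0$. So $C+yR\sim_{\mathbb Q}xA$ is effective and nonzero, contradicting the Claim.

*Condition (iii).* The section $g+th$ of $B|_R$ has divisor $F|_R$, so $A|_R$ is trivial. For $j\ge1$, the bundle $\mathcal O_R(-jR)$ has degree $16j>6$ on a curve of genus $4$, so its $H^1$ vanishes. As in Step 2, $A$ is trivial on every $mR$.

*Every curve meets $R$.* Suppose that a curve $C$ misses $R$. Write its class as $D+kA$ with $D\in\operatorname{Pic}Q$. Restricting to $R$ shows that $D$ is trivial on $(R_0)_K$, hence on $R_0$. By the choice of $R_0$, we get $D=0$. This contradicts the Claim.

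Finally, extend scalars to the algebraic closure $\overline K$, which is isomorphic to $\mathbb C$ as a field. Conditions (i) and (iii) persist. Let $C\ne R_{\overline K}$ be an integral curve on $X_{\overline K}$. The sum of its distinct Galois conjugates descends to an integral curve on $X$ other than $R$. All the conjugates have the same intersection numbers with $A$ and with $R_{\overline K}$. Hence $A\cdot C>0$ and $R_{\overline K}\cdot C>0$.

So (ii) persists, and no curve is disjoint from $R_{\overline K}$. By Corollary 4, $R_{\overline K}$ is not contractible. ∎
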